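# Shortest Covers and Seeds of All Fragments of a Word

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word $u$ is a *cover* of a word $v$ if the occurrences of $u$ contain all positions of $v$. It is a *seed* of $v$ if it occurs in $v$ and covers some extension of $v$. We show that a word of length $n$ can be preprocessed in $O(n)$ time so that the shortest cover of any of its fragments is found in $O(1)$ time. The best previous solution needs $O(n\log n)$ space and $O(\log n)$ query time. We also give a data structure of size $O(n)$ that finds a shortest seed of any fragment in $O(\log^3 n)$ time, which answers a question of Crochemore et al. Both results rest on one structural fact: the superprimitive words of roughly equal length that cover the text between two given places are captured by a constant number of integers.

## 1 Introduction

Quasiperiodicity, introduced by Apostolico and Ehrenfeucht [1], describes repetitions whose copies may overlap. A word $u$ is a *cover* of $v$ if each position of $v$ belongs to an occurrence of $u$ in $v$. We allow $u=v$, and we call $v$ *superprimitive* if it has no other cover. A factor $u$ of $v$ is a *seed* of $v$ if $v$ is a factor of a word covered by $u$ [13]. It is an $\alpha$-*partial cover* of $v$ if its occurrences contain at least $\alpha$ positions of $v$ [17].

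For a whole word, these notions are well understood. Linear-time algorithms compute the shortest cover [2], the shortest covers of all prefixes [5] and of all rotations [10], and all seeds [16]. Kociumaka, Pissis, Radoszewski, Rytter and Waleń [17] introduced the Cover Suffix Tree, which tells for every factor how much of the word it covers. Radoszewski [20] later reduced its construction time from $O(n\log n)$ to $O(n)$.

A long word is seldom quasiperiodic as a whole, so one would like to know about its parts. For periodicity this is settled: after linear-time preprocessing, the shortest period of any periodic fragment is available in constant time [18]. We consider the corresponding problems for quasiperiodicity. In both, a word $w$ of length $n$ is given for preprocessing.

**FragmentCover problem**
**Input:** a fragment $w[i..j)=w[i]\cdots w[j-1]$.
**Output:** the length of its shortest cover.

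**FragmentSeed problem**
**Input:** a fragment $w[i..j)$.
**Output:** an occurrence of one of its shortest seeds.

**Example 1.** Let $w=\mathtt{abaababaabaab}$, with positions numbered from 0. The shortest covers of $w[0..8)$ and $w[0..10)$ are $\mathtt{aba}$ and $\mathtt{abaab}$. The fragment $w[1..10)=\mathtt{baababaab}$ is superprimitive, and $\mathtt{aba}$ is a shortest seed of it.

Crochemore et al. [9] solved FragmentCover with $O(n\log n)$ space and preprocessing time and $O(\log n\log\log n)$ query time. The weighted ancestor structure of [3] lowers the query time to $O(\log n)$; see [21]. The authors of [9] asked whether seed queries can be answered in polylogarithmic time after near-linear preprocessing. To our knowledge this has remained open. Standard queries on fragments do not suffice for either problem on their own. Even testing superprimitivity may require $\Omega(n/\log n)$ longest common extension and internal pattern matching queries [21].

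**Our contribution.** All algorithms are deterministic. They run on the word RAM with $\Theta(\log n)$-bit words, and letters are integers of magnitude $n^{O(1)}$.

**Theorem 1.** *After $O(n)$-time preprocessing, FragmentCover queries can be answered in $O(1)$ time.*

**Theorem 2.** *There is a data structure of size $O(n)$, constructible in $O(n\log n)$ time, that answers FragmentSeed queries in $O(\log^3 n)$ time.*

Theorem 1 is optimal in both bounds. The linear-time results for prefixes and rotations follow from it, the latter by applying it to $ww$.

**A Sketch of the Algorithm.** Occurrences of a cover form a chain, and different covers of similar length could in principle use very different chains. We prove that a superprimitive word follows one of four sequences of occurrences of any long factor of it. Range minimum queries on these sequences then summarize a chain of any length in a quadruple of integers, called a *link*. This gives a constant-time test of a candidate cover.

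There remain $\Theta(\log n)$ candidates for the shortest cover. To select one, we replace the two ends of the query by equivalent positions in a small window inside the fragment. For pairs of positions in that window, the answer is piecewise linear with few pieces, so it can be tabulated.

Two earlier ideas are close to ours. Radoszewski [20] described the pairs of overlapping occurrences within one run by a triangle of fragments, and a link extends this to chains that pass through many runs. Storing information on covering for blocks of dyadic length comes from [9]. Chains of overlapping occurrences already appear in [1, 6].

**Structure of the Paper.** Section 2 defines links and states the main lemma about them. Section 3 derives Theorem 1 from this lemma. Section 4 constructs the links, using a combinatorial lemma whose proof is given in Section 5. Section 6 applies links to seeds and partial covers, and Section 7 concludes.

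## 2 Links

A *border* of $u$ is both a prefix and a suffix of $u$. We write $\mathrm{per}(u)$ for the shortest period of $u$ and call $u$ *aperiodic* if $\mathrm{per}(u)>|u|/2$. By the periodicity lemma [11], a word with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$.

Let $\mathrm{lcp}(x,x')$ be the length of the longest common prefix of $w[x..n)$ and $w[x'..n)$. Let $\mathrm{lcs}(x,x')$ be the length of the longest common suffix of $w[0..x)$ and $w[0..x')$. The maximal interval around $x$ on which $w$ agrees with its shift by $\delta$ is
$$M(x,\delta)=[\,x-\mathrm{lcs}(x,x+\delta),\ x+\mathrm{lcp}(x,x+\delta)\,).$$

We use the following tools. The first three need $O(n)$ preprocessing time.

- **(T1)** The values $\mathrm{lcp}$ and $\mathrm{lcs}$, and the lexicographic ranks of suffixes and of reversed prefixes, are available in $O(1)$ time. Range minima and maxima in any array take $O(1)$ time after linear preprocessing [4, 14].
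- **(T2)** For fragments $X,Y$ with $|Y|<2|X|$, the occurrences of $X$ in $Y$ form an arithmetic progression, which can be computed in $O(1)$ time. If it has at least three elements, its difference is $\mathrm{per}(X)$. The shortest period of any fragment can be computed in $O(\log n)$ time [18].
- **(T3)** For each $\tau\le n/2$, a *synchronizing set* $S_\tau\subseteq[0,n-2\tau]$ of size $O(n/\tau)$ can be computed in $O(n/\tau)$ time [15, 18]. Whether $a\in S_\tau$ depends only on the word $w[a..a+2\tau)$. If $0\le x\le n-3\tau+1$ and $S_\tau\cap[x,x+\tau)=\emptyset$, then $\mathrm{per}(w[x..x+3\tau-1))\le\tau/3$.
- **(T4)** A set of $\log^{O(1)}n$ machine integers can be stored, in time linear in its size, so that rank, predecessor and successor queries take $O(1)$ time [19].

To *guess* a quantity means to branch over $O(1)$ possible values, one of which is correct. Branches in which some step is undefined are dropped.

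**Observation 1.**

(a) *Shortest covers, shortest seeds and shortest $\alpha$-partial covers are superprimitive.*

(b) *Superprimitive words are aperiodic.*

(c) *Let $z$ be a proper border of a superprimitive word $u$. Every occurrence of $u$ in $w$ contains a position that lies in no occurrence of $z$ in $w$.*

*Proof.* (a) A cover of $u$ covers every position that $u$ covers.

(b) If $u$ has a period $q\le|u|/2$, then $u[0..|u|-q)$ covers $u$.

(c) Some position of $u$ is not covered by $z$ within $u$. It is not among the first $|z|$ or the last $|z|$ positions of $u$. Hence any occurrence of $z$ in $w$ containing it would lie inside $u$. ∎

The next lemma is a standard use of (T2).

**Lemma 1.** *Given $\ell$ and intervals $I,I'$ of length $O(\ell)$, we can compute in $O(1)$ time a set of $O(1)$ integers, called* shifts*, with the following property. If an aperiodic word $u$ with $\ell\le|u|<2\ell$ occurs at $p\in I$ and at $p'\in I'$, then $p'-p$ is one of the shifts.*

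*Proof.* Let $h=\lceil\ell/2\rceil$. The occurrence at $p$ contains a fragment $X=w[x..x+h)$ with $x$ divisible by $h$, and we guess $x$. The word $X$ also occurs at $x'=x+p'-p$. By (T2), $x'$ belongs to one of $O(1)$ computable progressions, and we guess which. If this progression has at most two elements, we guess $x'$.

Otherwise its difference is $d=\mathrm{per}(X)<h/2$. Using (T1), compute the maximal intervals $[s,e)$ and $[s',e')$ with period $d$ that contain, respectively, the occurrence at $x$ and the occurrences in the progression. The word $u$ does not have period $d$, so the periodicity breaks inside $u$ on at least one side of $X$. It breaks at the same place in both occurrences of $u$. Thus $p'-p$ equals $s'-s$ or $e'-e$. ∎

A *link* is a quadruple $(s,e,\Delta,D)$ such that the word $w[s..e)$ occurs at some positions
$$s=s_0<s_1<\dots<s_t=s+\Delta\qquad(t\ge0)$$
with all differences $s_{h+1}-s_h$ at most $D$. The link *serves* a nonempty fragment $w[p..f)$ if
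$$s\le p,\qquad f\le e,\qquad f-p\ge D.$$
In that case $w[p..f)$ is a cover of $w[p..f+\Delta)$.

**Lemma 2.** *After $O(n)$-time preprocessing, given $\ell$ and intervals $I,I'$ of length $O(\ell)$, we can compute in $O(1)$ time a set of $O(1)$ links with the following property. Suppose that a superprimitive word $u$ with $\ell\le|u|<2\ell$ covers $w[p..p'+|u|)$, where $p\in I$ and $p'\in I'$. Then one of the links has $\Delta=p'-p$ and serves $w[p..p+|u|)$.*

The proof is postponed to Section 4. Taking $\ell=c$, $I=\{i\}$ and $I'=\{j-c\}$ gives the following test.

**Lemma 3.** *There is an $O(1)$-time test that, given $i,j,c$, accepts only if $w[i..i+c)$ covers $w[i..j)$. It always accepts if $w[i..i+c)$ is a superprimitive cover of $w[i..j)$.*

## 3 Shortest Covers in Constant Time

By Lemma 3 and Observation 1(a), it suffices to produce $O(1)$ candidate lengths that include the correct one. We then return the smallest accepted candidate. For fragments shorter than 16 we try all lengths.

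For a longer query $w[i..j)$, let $m$ be the power of two with $2m\le j-i<4m$, and let $y$ be the smallest multiple of $m$ with $y\ge i$. We *assign* the query to the *block* $[y,y+m)$. Then $m\ge8$ and
$$y-m<i\le y,\qquad y+m\le j<y+4m.$$

Put
$$\gamma=2^{\lfloor(\log m)/3\rfloor},\qquad c_0=\min\bigl(\gamma,\,2^{\lceil4\log\log n\rceil}\bigr).$$
Cut the range of lengths $[1,m/4)$ at the points $c_0,c_0\gamma,c_0\gamma^2,\dots$. This gives $O(1)$ *bands* $[c_1,c_2)$, whose ends are powers of two with $c_2/c_1\le m^{1/3}$ and $c_2\le m/4$.

In the next two lemmas we fix a block and a band. We consider a query assigned to this block whose shortest cover $u$ satisfies $c_1\le|u|<c_2$. On other queries the data structures may return anything. Since $u$ covers the query,

$(*)$ $u$ has an occurrence inside the query starting in $[y,y+|u|)$, and one starting in $[y+2c_2,\,y+2c_2+|u|)$.

**Lemma 4.** *After $O(m\log^2m/c_0)$-time preprocessing we can find, in $O(1)$ time, positions $i^*\in[y,y+c_2)$ and $j^*\in(y,y+2c_2]$ such that $w[i^*..i^*+|u|)=w[j^*-|u|..j^*)=u$.*

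*Proof.* First consider the band $[1,c_0)$. Store the ranks of the suffixes starting in $[y,y+c_0)$ using (T4). Among these suffixes, one with the longest common prefix with $w[i..n)$ is the predecessor or the successor of $w[i..n)$. By $(*)$ this common prefix has length at least $|u|$, so we obtain $i^*$. The reversed prefixes ending in $(y,y+2c_0]$ give $j^*$ in the same way.

For the other bands we have $c_1\ge c_0$. Cut $[y-m,y+4m)$ into *cells* of length $c_1$. Consider a cell $K$ with last position $\kappa$. For every power of two $\ell\in[c_1,c_2)$, apply Lemma 1 to $K$ and $[y,y+2\ell)$. This gives $O(\log m)$ shifts in total.

For $i\in K$, consider the shifts $\delta$ with $i\in M(\kappa,\delta)$ and $i+\delta\in[y,y+c_2)$. Choose one for which $M(\kappa,\delta)$ extends farthest to the right, and put $i^*=i+\delta$. The occurrence of $u$ at $i$ contains $\kappa$. Hence, by $(*)$ and Lemma 1, for one of the considered shifts $M(\kappa,\delta)$ contains this whole occurrence. The same then holds for the chosen shift, so $u$ occurs at $i^*$.

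As a function of $i\in K$, the chosen shift is piecewise constant with $O(\log m)$ pieces. We compute the pieces in $O(\log^2m)$ time and store them using (T4). There are $O(m/c_0)$ cells.

The position $j^*$ is obtained symmetrically. We use the first position of the cell containing $j-1$ and choose the interval that extends farthest to the left. ∎

**Lemma 5.** *After $O(m^{2/3}\log^4m)$-time preprocessing we can compute $|u|$ from $i^*$ and $j^*$ in $O(1)$ time.*

*Proof.* Cut $[y,y+2c_2)$ into cells of length $c_1$. There are $O(m^{2/3})$ pairs of cells. Consider the pair $K\ni i^*$, $K'\ni j^*-1$, and let $\kappa$ be the last position of $K$. For every power of two $\ell\in[c_1,c_2)$ compute:

- the shifts of Lemma 1 for $K$ and the interval formed by $K'$ and the $2\ell$ positions before it;
- the links of Lemma 2 for $K$ and $[y+2c_2,\,y+2c_2+2\ell)$.

A *rule* is a pair of a shift $\delta$ and a link $(s,e,\Delta,D)$ obtained for the same $\ell$, so there are $O(\log m)$ rules. A rule proposes the word $z=w[i^*..j^*-\delta)$. It *applies* if

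1. $[i^*,j^*-\delta)$ is nonempty and contained in $M(\kappa,\delta)$,
2. the link serves $w[i^*..j^*-\delta)$, and
3. $j^*-\delta+\Delta\ge y+2c_2$.

We claim that $u$ is the shortest word proposed by an applicable rule.

Take $\ell\le|u|<2\ell$. The number $\delta=j^*-|u|-i^*$ is one of the shifts, and it satisfies condition 1. The occurrence of $u$ at $i^*$ lies inside the query. So $u$ covers the text from $i^*$ to the end of the second occurrence in $(*)$, and Lemma 2 supplies a link satisfying conditions 2 and 3. Thus an applicable rule proposes $u$.

Suppose that an applicable rule proposes a shorter word $z$. By condition 1, $z$ has an occurrence starting at $i^*$ and one ending at $j^*$, so it is a proper border of $u$. By conditions 2 and 3, occurrences of $z$ cover all of $[i^*,y+2c_2)$. This interval contains an occurrence of $u$, which contradicts Observation 1(c). The claim follows.

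Conditions 1–3 compare $i^*$, $j^*$ and $j^*-i^*$ with precomputed thresholds. We store the three sets of $O(\log m)$ thresholds using (T4). For each of the $O(\log^3m)$ triples of ranks, we store the largest $\delta$ of an applicable rule. This takes $O(\log^4m)$ time per pair of cells. A query looks up $\delta$ and returns $j^*-i^*-\delta$. ∎

*Proof of Theorem 1.* Lemmas 4 and 5 give one candidate per band. For covers of length at least $m/4$, apply Lemma 1 to $\{i\}$ and $(j-2\ell,j-\ell]$ for $\ell\in\{m/4,m/2,m,2m\}$. Each shift $\delta$ gives the candidate $j-i-\delta$. In total we have $O(1)$ candidates, and the correct length is among them.

There are at most $n/m$ blocks of length $m$, and $1/c_0\le2m^{-1/3}+\log^{-4}n$. The preprocessing time is therefore
$$\sum_{m=2^h\le n}O\!\left(\frac{n\log^4m}{m^{1/3}}+\frac{n\log^2m}{\log^4n}\right)=O(n).\qquad∎$$

## 4 $O(n)$-time Construction of Links

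Let $P$ be a word of length $L$. A *cluster* is a maximal sequence of occurrences of $P$ in $w$ in which consecutive elements differ by at most $0.45L$. For an occurrence $x$, let $r^-(x)$ and $r^+(x)$ be the distances to the previous and the next occurrence of $P$, or $\infty$ if there is none. We define four sets of occurrences:

- $\mathit{First}(P)$ consists of the first elements of clusters;
- $\mathit{Last}(P)$ consists of the last elements of clusters;
- $\mathit{Up}(P)$ consists of all occurrences except those with $r^-(x)<r^+(x)\le0.6L$;
- $\mathit{Down}(P)$ consists of all occurrences except those with $r^+(x)<r^-(x)\le0.6L$.

These sets depend only on $P$. The key fact is that they suffice for every superprimitive word slightly longer than $P$.

**Lemma 6.** *Let $u$ be a superprimitive word with a factor $P$ of length $L$, where $|u|\le1.01L$. Let $p_0<\dots<p_t$, $t\ge2$, be occurrences of $u$ with $p_{h+1}-p_h\le|u|$ for all $h$. Then $P$ occurs in $u$ at a position $a$ such that $p_1+a,\dots,p_{t-1}+a$ are consecutive elements of one of the four sets. Moreover, $p_1+a$ is the first or the last element of its cluster.*

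We prove this in Section 5. To use it, we need a small family of words $P$.

A *scale* is a pair $(\tau,L)$, where $\tau$ is a power of two and $L\le n$ is a multiple of $\tau$ with $200\tau\le L\le400\tau$. Every length $c$ with $200<c\le n$ has a scale satisfying $\tau\le c-L<2\tau$, and hence $c\le1.01L$. Indeed, take $201\tau\le c<402\tau$ and $L=(\lfloor c/\tau\rfloor-1)\tau$. The *marked* positions of a scale are
$$Z=\{a-h\tau:\ a\in S_\tau,\ 0\le h\le L/\tau-2\}\cap[0,n-L].$$
Clearly $|Z|=O(n/\tau)$.

**Lemma 7.** *If $z\in Z$, then all occurrences of $w[z..z+L)$ are in $Z$. If an aperiodic word of length $c\ge L+\tau$ occurs at $p$, then $Z\cap[p,p+c-L]\ne\emptyset$.*

*Proof.* For $z=a-h\tau$, the fragment $w[z..z+L)$ contains $w[a..a+2\tau)$. So the first claim follows from (T3).

For the second claim, we first show that there is $a\in S_\tau$ with $p\le a\le p+c-2\tau$. Otherwise all factors of length $3\tau-1$ of the word have a period at most $\tau/3$. By the periodicity lemma, consecutive such factors have the same shortest period. Then the whole word has this period, a contradiction.

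The interval $[\max(p,\,a+2\tau-L),\ \min(a,\,p+c-L)]$ is nonempty. Either one of its ends is congruent to $a$ modulo $\tau$, or it equals $[p,p+c-L]$ and has more than $\tau$ elements. In both cases it contains a position congruent to $a$ modulo $\tau$, and this position is marked. ∎

**Preprocessing.** For each scale we store $Z$ as a sorted array and as a bit vector with rank support. This takes $O(n/\tau+n/\log n)$ time. It lets us find in $O(1)$ time the index of a marked position, and the nearest marked positions to any position.

Using (T2), we connect each $z\in Z$ to the next occurrence of $w[z..z+L)$, provided that it starts within distance $2L$. By Lemma 7, this partitions $Z$ into lists of occurrences of equal words. A scan of a list determines the ends of the cluster of each element and its membership in the four sets.

The four resulting subsequences of each list are called *tracks*. Each marked position stores its tracks and its indices in them. For consecutive elements $x<x'$ of a track we store $\mathrm{lcs}(x,x')$, $\mathrm{lcp}(x,x')$ and $x'-x$, and we prepare these arrays for range minimum and maximum queries.

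There are $O(1)$ scales for each power of two $\tau$, so the total time is $O(n)$.

Short words are handled directly. For each $c\le200$, we split the positions into maximal sequences of occurrences of equal words of length $c$ with consecutive distances at most $c$. Each position stores an identifier of its sequence. This also takes $O(n)$ time.

**Three ways to obtain a link.** Each of the following takes $O(1)$ time.

- *Step.* For a position $x$ and $\delta>0$, let $M(x,\delta)=[s,e)$. Then $(s,e,\delta,\delta)$ is a link.
- *Track.* Let $x<x'$ be elements of one track. Over the consecutive pairs between them, let $X$ be the minimum $\mathrm{lcs}$, $Y$ the minimum $\mathrm{lcp}$, and $D$ the maximum distance. Then $(x-X,\,x+Y,\,x'-x,\,D)$ is a link.
- *Composition.* Links $(s,e,\Delta,D)$ and $(s',e',\Delta',D')$ give the link
$$\bigl(\max(s,s'-\Delta),\ \min(e,e'-\Delta),\ \Delta+\Delta',\ \max(D,D')\bigr),$$
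unless its interval is empty. If the first link serves $w[p..f)$ and the second serves $w[p+\Delta..f+\Delta)$, then the composition serves $w[p..f)$.

*Proof of Lemma 2.* Every branch below outputs a valid link or nothing. So it suffices to follow the correct guesses.

If $|u|\le200$, we guess $|u|$, $p$ and $p'$. If the stored identifiers of $p$ and $p'$ agree and $p\le p'$, we output $(p,\,p+|u|,\,p'-p,\,|u|)$.

Now let $|u|>200$, and let $p=p_0<\dots<p_t=p'$ be the occurrences of $u$ in $w[p..p'+|u|)$. We guess $\min(t,3)$. For $t=0$ we output $(0,n,0,0)$.

For $t\ge1$, we guess a multiple $x$ of $\ell$ in $[p,p+|u|)$. By Lemma 1, applied to intervals enlarged by $2\ell$, we can also guess $p_1-p$, $p_{t-1}-p$ and $p_t-p$. The step from $x$ by $p_1-p$ serves the occurrence at $p_0$. The step from $x+(p_{t-1}-p)$ by $p_t-p_{t-1}$ serves the occurrence at $p_{t-1}$. For $t=1$ we output the first step, and for $t=2$ the composition of the two.

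For $t\ge3$, we guess the scale $(\tau,L)$ of $|u|$ and a multiple $g$ of $\tau$ in $[p_1,\,p_1+|u|-L]$. By Lemma 7 this interval contains a marked position. Hence it contains the nearest marked position $z$ on one side of $g$, possibly $g$ itself, and we guess $z$.

Apply Lemma 6 to $P=w[z..z+L)$. The positions $z$ and $p_1+a$ differ by at most $0.01L$, so $p_1+a$ is one of the two ends of the cluster of $z$. We guess this end and the relevant one of the four sets. Adding $p_{t-1}-p_1$ gives $p_{t-1}+a$.

The positions $p_1+a,\dots,p_{t-1}+a$ are consecutive elements of one track. Each of them lies at offset $a$ in an occurrence of $u$, and their consecutive distances are at most $|u|$. So the track link from $p_1+a$ to $p_{t-1}+a$ serves the occurrence at $p_1$. We output the composition of the first step, this link and the last step. ∎

## 5 Combinatorial Details

In this section we prove Lemma 6. Let $q=\mathrm{per}(P)$. Reversing all words exchanges $\mathit{First}$ with $\mathit{Last}$ and $\mathit{Up}$ with $\mathit{Down}$, so we may argue by symmetry.

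**Case 1: $q\le0.45L$.** Suppose that $P$ occurs at $x$ and $x+\delta$, where $0<\delta\le L-q$. By the periodicity lemma, $q$ divides $\delta$ and $w[x..x+\delta+L)$ has period $q$. Consequently, different clusters are more than $L-q\ge0.55L$ apart, and $x\in\mathit{Last}(P)$ exactly when $P$ does not occur at $x+q$.

Let $a_1\le a_2$ be the first and the last occurrence of $P$ in $u$. The word $u[a_1..a_2+L)$ has period $q$, whereas $u$, being aperiodic, does not. So one of $u[0..a_1+L)$ and $u[a_2..|u|)$ does not have period $q$. By symmetry, assume it is the latter.

Then $P$ does not occur at $p_h+a_2+q$. Such an occurrence would either lie inside $u$, contradicting the choice of $a_2$, or give $u[a_2..|u|)$ the period $q$. Thus all positions $p_h+a_2$ belong to $\mathit{Last}(P)$. They are consecutive elements of this set, because $p_{h+1}-p_h\le1.01L<2\cdot0.55L$.

**Case 2: $q>0.45L$.** All clusters are singletons, so $\mathit{First}(P)$ contains all occurrences of $P$. Write $u=APB$, $a=|A|$ and $x_h=p_h+a$.

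Call a number *short* if it lies in $(0.45L,\,0.6L]$. Let $\mathcal L$ and $\mathcal R$ be the sets of short periods of $AP$ and of $PB$, respectively. Since $|A|,|B|\le0.01L$,
$$r^+(x_h)\le0.6L\ \Rightarrow\ r^+(x_h)\in\mathcal R,\qquad r^-(x_h)\le0.6L\ \Rightarrow\ r^-(x_h)\in\mathcal L.\tag{1}$$
A number $r\in\mathcal L\cap\mathcal R$ is a period of $u$, because $AP$ and $PB$ overlap in $L\ge r$ letters. Hence
$$r\in\mathcal L\cap\mathcal R\ \Rightarrow\ 2r>|u|.\tag{2}$$

Between $x_h$ and $x_{h+1}$ there is at most one other occurrence of $P$, as $3\cdot0.45>1.01$. We call such an occurrence *stray*. If there are no strays, $\mathit{First}(P)$ satisfies the lemma. So assume that a stray exists.

For a stray $x$, both $r^-(x)$ and $r^+(x)$ are below $0.56L$. By (1) and (2),
$$r^-(x)\in\mathcal R,\qquad r^+(x)\in\mathcal L,\qquad r^-(x)+r^+(x)\le|u|,\qquad r^-(x)\ne r^+(x).\tag{3}$$

In particular, $P$ has at least two short periods. Let $\rho$ be the smallest one, and let $G=P[\rho..L)$ be the corresponding border. Then $|G|\ge0.4L$. Any other short period $r$ of $P$ gives $G$ the period $r-\rho<0.15L$. So $d=\mathrm{per}(G)<0.15L$, and by the periodicity lemma all short periods of $P$ are congruent modulo $d$.

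**Claim 1.** *If $|\mathcal R|\ge2$, then $GB$ has period $d$, and $\mathcal R$ contains every short period of $P$ larger than $\min\mathcal R$. Symmetrically, if $|\mathcal L|\ge2$, then $AG$ has period $d$, and $\mathcal L$ contains every short period of $P$ larger than $\min\mathcal L$.*

*Proof.* Let $r_1=\min\mathcal R$ and $r_2\in\mathcal R\setminus\{r_1\}$. The word $V=P[r_1..L)B$ is a prefix of $PB$ and has period $r_2-r_1<0.15L$, a multiple of $d$. Its prefix $P[r_1..L)$ is a suffix of $G$ of length at least $0.4L$, and so has period $d$. Hence $V$ has period $d$, and so does $GB$.

For a short period $r>r_1$ of $P$, the word $P[r..L)B$ arises from $V$ by deleting a prefix whose length is divisible by $d$. It is therefore a prefix of $V$, and hence of $PB$. Thus $r\in\mathcal R$. ∎

**Claim 2.** *$|\mathcal R|=1$ or $|\mathcal L|=1$.*

*Proof.* Both sets are nonempty by (3). Suppose that both have at least two elements. By (3), there are $r\in\mathcal R$ and $r'\in\mathcal L$ with $r+r'\le|u|$. Consider
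$$W_1=u[0..|u|-r),\qquad W_2=u[r'..|u|).$$

Since $r$ is a period of $PB$, we have $W_1=AV$ for $V=P[r..L)B$. The word $V$ is a suffix of $GB$, so it has period $d$. It is also a prefix of $P$ of length at least $0.4L$. As $AG$ has period $d$, so does $W_1$.

Thus $W_1$ is a prefix of $u$ with period $d$ that ends with a suffix of $u$ of length at least $0.4L$. Symmetrically, $W_2$ is a suffix of $u$ with period $d$ that begins with a prefix of $u$ of length at least $0.4L$.

The two words therefore have period $d$, the same first $d$ letters and the same last $d$ letters. So the shorter one is a border of the longer one. Their lengths are at least $0.4L$ and differ by less than $0.15L$, so the shorter one covers the longer one. Since $|W_1|+|W_2|\ge|u|$, it covers $u$. This contradicts the superprimitivity of $u$. ∎

By symmetry, assume that $\mathcal R=\{r^*\}$. Every stray $x$ then has $r^-(x)=r^*$ and $r^+(x)\in\mathcal L\setminus\{r^*\}$.

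Suppose that two strays satisfy $r^+(x)<r^*<r^+(x')$. Claim 1 gives $r^*\in\mathcal L$, while (3) gives $2r^*<r^*+r^+(x')\le|u|$. This contradicts (2). Hence the values $r^+(x)$ of all strays lie on the same side of $r^*$.

Assume that they are all smaller than $r^*$. Then no stray belongs to $\mathit{Down}(P)$. It remains to show that $x_h\in\mathit{Down}(P)$ for $1\le h\le t-1$.

If not, then $r^+(x_h)<r^-(x_h)\le0.6L$, and (1) gives $r^*=r^+(x_h)<r^-(x_h)$. The occurrence of $P$ preceding $x_h$ is either $x_{h-1}$ or a stray. In the first case $r^-(x_h)=r^*$ by (1). In the second case $r^-(x_h)<r^*$. Both are contradictions, so $\mathit{Down}(P)$ satisfies the lemma.

If the values $r^+(x)$ of all strays are larger than $r^*$, the same argument with the strict inequalities reversed applies to $\mathit{Up}(P)$. This completes the proof of Lemma 6. ∎

## 6 Further Applications of Links

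In this section we show that links also yield shortest seeds of fragments, and shortest partial covers that leave few positions uncovered.

### Seeds

We use the known description of seeds by periods [8, 13], and include its short proof.

**Lemma 8.** *Let $u$ be a word of length $c$ occurring inside $w[i..j)$ at positions $p\le p'$. If $u$ covers $w[p..p'+c)$ and both $w[i..p+c)$ and $w[p'..j)$ have a period at most $c$, then $u$ is a seed of $w[i..j)$.*

*Conversely, if $u$ is a seed of $w[i..j)$, then its first and last occurrences $p,p'$ in this fragment satisfy these conditions. They also satisfy $p<i+c$ and $p'>j-2c$.*

*Proof.* For the first part, extend the two periodic words outwards by their periods. The shifted copies of $u$ then cover both ends.

For the converse, take an extension of $w[i..j)$ covered by $u$. Occurrences that overhang the fragment cover no position between the occurrences at $p$ and $p'$, so $u$ covers $w[p..p'+c)$. If $p>i$, then position $p-1$ is covered by an occurrence that starts before $i$, at some distance $q\le c$ from $p$. Hence $w[i..p+c)$ has period $q$, and $p<i+c$. The case $p=i$ is trivial, and the right end is symmetric. ∎

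Fix a query $w[i..j)$ and a link $(s,e,\Delta,D)$. Replace $s$ by $\max(s,i)$, $e$ by $\min(e,j-\Delta)$ and $D$ by $\max(D,1)$. Call a pair $(f,c)$ *feasible* if

1. $s\le f-c$, $f\le e$ and $c\ge D$,
2. $\mathrm{per}(w[i..f))\le c$, and
3. $\mathrm{per}(w[f-c+\Delta..j))\le c$.

By Lemma 8, a feasible pair yields the seed $w[f-c..f)$.

We need one more tool: finding the last occurrence of a given fragment before a given position. Binary search gives its interval in the suffix array, and a range predecessor query on a wavelet tree gives the occurrence [12]. This takes $O(\log n)$ time, with $O(n)$ space and $O(n\log n)$ preprocessing time. We build all tools for the reverse of $w$ as well.

**Lemma 9.** *A feasible pair with minimum $c$, if one exists, can be found in $O(\log^2n)$ time.*

*Proof.* For $q\ge1$ put $f_q=\min(e,\ i+q+\mathrm{lcp}(i,i+q))$. The three conditions directly imply:

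$(**)$ if $(f,c)$ is feasible, $q\le c$ and $f\le f_q$, then $(f_q,c)$ is feasible.

*Trying a value $q$.* This means finding the least $c\ge q$ for which $(f_q,c)$ is feasible. We show that it takes $O(\log n)$ time.

Condition 2 holds automatically, and condition 1 restricts $c$ to an interval. Let $b=j-\Delta-f_q$. Condition 3 says that $w[j-b-c..j)$ has a period at most $c$. We check it for $c=\max(q,D)$ using (T2).

If it fails there, consider the least larger $c$ for which it holds. For this $c$ the period is exactly $c$, since otherwise the condition would hold for $c-1$. So this $c$ is the least larger value for which $w[j-b..j)$ occurs at $j-b-c$. One search for a last occurrence finds it, and we then check condition 1.

*Which values to try.* Let $(f,c)$ be an optimal pair. Its margins are $a=f-c-i$ and $b=j-\Delta-f$. We assume that $a\ge b$. The opposite case is handled by running the same procedure on the reversed word.

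Let $N=j-\Delta-i$. If $a=0$, then $(f,c)=(j-\Delta,N)$, and we test this pair directly.

Otherwise let $q\le c$ be a period of $w[i..f)$. Then $f\le f_q$, so by $(**)$ trying $q$ finds an optimal pair. The corresponding border has length $k=f-i-q\ge a\ge\max(b,1)$, and $q=N-b-k$. Let $2^h\le k<2^{h+1}$. Then $X=w[i..i+2^h)$ occurs at $i+q$, and
$$N-2^{h+2}<q\le N-2^h.$$
By (T2), going over all $h$, we obtain $O(\log n)$ progressions, one of which contains $q$.

It remains to show that $O(1)$ trials per progression suffice. If a progression has at most two elements, we try them all. Otherwise its difference is $d=\mathrm{per}(X)$. Let $\lambda$ be the length of the longest prefix of $w[i..n)$ with period $d$. Let $\varepsilon$ be the right end of the maximal interval with period $d$ that contains the occurrences of $X$ in the progression. For every element $q'$ of the progression,
$$i+q'+\mathrm{lcp}(i,i+q')\ \ge\ \min(i+q'+\lambda,\ \varepsilon),$$
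with equality unless $i+q'+\lambda=\varepsilon$. We try this exceptional element, if it exists.

Call $q'$ *early* if $i+q'+\lambda<\min(e,\varepsilon)$. For early elements, $f_{q'}=i+q'+\lambda$. For the other elements, $f_{q'}\ge\min(e,\varepsilon)$, with equality for all but the exceptional one. We try the smallest element that is not early. By $(**)$, this succeeds whenever $q$ is neither early nor exceptional.

Finally, suppose that $q$ is early. Then $s\le f-c\le f_q-q=i+\lambda$. By conditions 1 and 3,
$$c\ \ge\ \bar c:=\max\bigl(D,\ \mathrm{per}(w[i+\lambda+\Delta..j))\bigr).$$

- If $q\ge\bar c$, let $q'$ be the smallest element with $q'\ge\bar c$. It is early, and $f_{q'}-q'=i+\lambda$. Hence $(f_{q'},q')$ is feasible, and $q'\le q\le c$.
- If $q<\bar c$, let $q'$ be the largest early element below $\bar c$. Then $q'\le c$ and $f_{q'}\ge f_q\ge f$, so $(f_{q'},c)$ is feasible by $(**)$.

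We compute $\bar c$ in $O(\log n)$ time and try both of these elements. In total we make $O(\log n)$ trials, each in $O(\log n)$ time, and return the best pair found. ∎

*Proof of Theorem 2.* For every power of two $\ell\le j-i$, apply Lemma 2 to $[i,i+2\ell)$ and $(j-4\ell,j-\ell]$. Apply Lemma 9 to each of the resulting $O(\log n)$ links, and return the shortest seed found. A shortest seed is superprimitive. By Lemmas 8 and 2, it gives a feasible pair for one of the links. ∎

### Partial covers

**Theorem 3.** *After $O(n)$-time preprocessing, given a fragment $w[i..j)$ and $k<j-i$, a shortest $(j-i-k)$-partial cover of the fragment can be found in $O((k+1)^3\log^2n)$ time.*

*Proof.* A shortest partial cover is superprimitive. Its first occurrence in the fragment starts in $[i,i+k]$, and its last occurrence ends in $[j-k,j]$. For each choice of these two positions, Lemma 1 gives $O(\log n)$ candidate lengths. We count the positions left uncovered by a candidate $u$ in rounds, from left to right.

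A round starts at an occurrence $p$ of $u$. It finds, by binary search, the largest $t\le j$ such that $u$ covers $w[p..t)$. To decide whether $t\ge t_0$, we use (T2) to find the first occurrence of $u$ inside the fragment that ends in $[t_0,t_0+|u|)$. We then apply Lemma 3 to the text from $p$ to the end of that occurrence.

Next we scan the positions $t,t+1,\dots$ with $\mathrm{lcp}$ queries until we reach an occurrence of $u$ inside the fragment, or reach $j$. The skipped positions count as uncovered, as do those before the first round. We reject $u$ if it needs more than $k+1$ rounds or if the count exceeds $k$. This takes $O((k+1)\log n)$ time per candidate.

Lemma 3 never accepts wrongly, so the count is never too small. For superprimitive $u$ it is exact, and every round except the last skips a position. Hence the shortest candidate that is not rejected is a correct answer. ∎

## 7 Conclusions

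We have shown that the shortest cover of every fragment of a word is available in constant time after linear preprocessing. A shortest seed is available in polylogarithmic time within the same space. We made no attempt to optimize the constants, which are large.

The dependence on $k$ in Theorem 3 is unlikely to disappear, by the reduction of Chan et al. [7] for range mode queries. Given sets $A_1,\dots,A_N,B_1,\dots,B_N\subseteq\{1,\dots,N\}$, concatenate $2N$ permutations of $\{1,\dots,N\}$. Let the $x$-th one end with $A_x$, and let the $(N+y)$-th one begin with $B_y$. Suppose that the fragment from $A_x$ to $B_y$ has $t$ whole permutations between these two sets. It has a $(t+2)$-partial cover of length 1 exactly when $A_x\cap B_y\ne\emptyset$. So $n^{1+o(1)}$ preprocessing time and $n^{o(1)}$ query time for arbitrary $k$ would give Boolean matrix multiplication in $N^{2+o(1)}$ time.

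Two questions remain open. The first is whether shortest seeds of fragments can also be found in constant time. The second is whether the space and preprocessing time in Theorem 1 can be reduced to $O(n/\log_\sigma n)$ for packed words over an alphabet of size $\sigma$.
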